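\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\backslash}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[A short proof of spectral subconvexity]{A short proof of subconvexity for $GL(3)\times GL(2)$ $L$-functions in the $GL(3)$ spectral aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a Hecke--Maass cusp form for $SL(3,\Z)$ whose Langlands parameter $\mu$ has three coordinates of comparable size. For $f$ a fixed holomorphic Hecke cusp form of level one, or the Eisenstein series $E(z,1/2)$, we give a short proof of
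\[
L(1/2,\pi\times f)\ll_{f,\epsilon}\|\mu\|^{3/2-1/136+\epsilon}.
\]
In particular $L(1/2,\pi)\ll_\epsilon\|\mu\|^{3/4-1/272+\epsilon}$. This contains a theorem of Sharma. The proof amplifies a period integral, and needs no Kuznetsov or Voronoi formula, no stationary phase and no microlocal calculus.
\end{abstract}
\maketitle

\section{Introduction}
Let $\pi$ be a Hecke--Maass cusp form for $SL(3,\Z)$, with Fourier coefficients $A(r,n)$ and Langlands parameter $\mu=(\mu_1,\mu_2,\mu_3)$. Here $A(1,1)=1$, $\mu_1+\mu_2+\mu_3=0$ and $|\Re\mu_j|\le 1/2$. Given $c_0>0$, one says that $\mu$ is in generic position if
\begin{equation}\label{generic}
|\mu_j|\ge c_0\|\mu\|\qquad(1\le j\le 3)
\end{equation}
and if also $|\mu_i-\mu_j|\ge c_0\|\mu\|$ for $i\ne j$. We shall need only \eqref{generic}. Let $f$ be a holomorphic Hecke cusp form for $SL(2,\Z)$ with normalised eigenvalues $\lambda_f(n)$, or the Eisenstein series $E(z,1/2)$. The latter means, as usual, the series with $\lambda_f(n)=d(n)$. The Rankin--Selberg $L$-function
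\[
L(s,\pi\times f)=\sum_{r,n\ge1}\frac{A(r,n)\lambda_f(n)}{(r^2n)^s}\qquad(\Re s>1)
\]
continues to an entire function, and its conductor at $s=1/2$ has size $\|\mu\|^6$. So the convexity bound for the central value is $\|\mu\|^{3/2+\epsilon}$. Sharma \cite[Theorem 1.1]{Sh} lowered the exponent by $1/1960$ for $\mu$ in generic position. Our purpose is to give a simple proof of this result, in a somewhat stronger form.

\begin{theorem}\label{main}
Let $\pi$ and $f$ be as above, and assume \eqref{generic}. Then
\[
L(1/2,\pi\times f)\ll_{f,c_0,\epsilon}\|\mu\|^{3/2-1/136+\epsilon}.
\]
\end{theorem}

For the Eisenstein series one has $L(s,\pi\times f)=L(s,\pi)^2$, which gives the following consequence.

\begin{theorem}\label{standard}
If $\mu$ satisfies \eqref{generic}, then $L(1/2,\pi)\ll_{c_0,\epsilon}\|\mu\|^{3/4-1/272+\epsilon}$.
\end{theorem}

The early subconvex bounds in degree three, such as those of Li \cite{LiQ} and Munshi \cite{Mu}, keep the $GL(3)$ form fixed. Blomer and Buttcane \cite{BB} were the first to let it vary, using the $GL(3)$ Kuznetsov formula. Sharma's proof combines that formula with Voronoi summation and a long analysis of integrals of Bessel functions. Kumar, Mallesham and Singh \cite{KMS} treat certain non-generic parameters by the delta method. There are also two theorems in arbitrary rank, each covering one case of Sharma's result under \eqref{generic} alone. Nelson's bound for standard $L$-functions \cite{N2} gives Theorem \ref{standard} with $1/372$ in place of $1/272$. Yang \cite[Theorem B]{Y} treats cuspidal $f$ and saves $1/52$, which is better than our exponent.

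Our strategy is that of Nelson \cite{N1,N2}, which builds on Iwaniec--Sarnak \cite{IS}, Nelson--Venkatesh \cite{NV} and an idea of Marshall (see \cite[\S1.5]{N1}). One writes the $L$-value as a period of a localised vector, amplifies, and wins off the diagonal by a volume estimate. We take from Nelson the construction of the vector in the Kirillov model, its localisation at a companion matrix $\tau$, and the use of the centre of $GL(2)$ in the volume estimate. The proofs in \cite{N2,Y} are long, and our contribution is to replace their heavy steps by elementary ones.

First, both proofs obtain their test function from the operator calculus of \cite{NV,N1}. We get an exact reproducing formula from the two Casimir operators and the fundamental theorem of calculus. Linearising Casimir operators is a familiar device in quantum unique ergodicity, see \cite{SV}. Second, the non-compactness of the $GL(2)$ quotient is handled in \cite{N2} by wave packets of Eisenstein series and local $L^2$-bounds for them, and in \cite{Y} by a regularised relative trace formula. We use instead that every vector in $\pi$ has little mass in the cusp. As a result, the main estimate (Theorem \ref{period}) does not involve $f$, and cusp forms and the Eisenstein series are treated together. Third, in this rank the volume estimate of \cite{N1} can be read off from two explicit quadratic polynomials. Apart from the basic theory of $L$-functions and of Casimir operators, we quote only the four standard lemmas of Section \ref{prelim}.

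\section{Sketch}
Put $T=\|\mu\|$. We choose a vector $\phi\in\pi$ of norm about one whose Whittaker function on $GL(2,\R)$ is a bump of width $T^{-1/2}$. Unfolding shows that the main part of $L(1/2,\pi\times f)$ is about $T$ times
\[
I=\int_{SL(2,\Z)\bs GL^+(2,\R),\ \det h\asymp1}\phi(h)\overline{\Psi(h)}\,dh,
\]
where $\Psi$ is made from $f$, is invariant under scalars, and has norm about one. We have to beat the bound $I\ll T^{1/2}$.

Up to an explicit phase, $\phi$ varies slowly at scale $T^{-1/2}$ in all eight directions of $SL(3,\R)$. In the two directions that commute with $\tau$ it varies slowly even at scale $1$. So we may thicken the four-dimensional domain of integration to a tube of volume $T^{-1}$, and Cauchy's inequality gives $I\ll T^{1/2}$. This is convexity.

Near the cusp we do better because $\phi$ is small there. Elsewhere we insert an amplifier before applying Cauchy's inequality. Opening the square produces a sum over rational matrices $\gamma$. Those in $GL(2)$ form Hecke operators acting on $\Psi$, and any bound towards Ramanujan gives a saving. For every other $\gamma$, the tube and its translate by $\gamma$ separate as one moves along the centre of $GL(2)$. This saves about $T^{-1/4}$, which pays for the amplifier.

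\section{Preliminaries}\label{prelim}
Throughout, $T=\|\mu\|$ is large, $\eta=T^{-1/2}$, $\delta=1/136$ and $e(x)=e^{2\pi ix}$. We fix a sufficiently small constant $c>0$. Implied constants may depend on $f,c_0,\epsilon$ and $c$, except that those in $O(c)$ and $O(c\eta)$ do not depend on $c$.

Let $G=PGL(3,\R)\cong SL(3,\R)$ and $\Gamma=PGL(3,\Z)$. We embed $GL(2,\R)$ in $G$ by $h\mapsto\diag(h,1)$, and put
\[
H=GL^+(2,\R),\quad \Gamma_H=SL(2,\Z),\quad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad U=u(\R).
\]
A number $z>0$ is viewed as a scalar matrix in $H$, so it is $\diag(z,z,1)$ in $G$. Functions on $\mathcal M=SL(2,\Z)\bs SL(2,\R)$ are viewed as functions on $H$ invariant under these scalars. One such function is the height
\[
\hgt(h)=\max_{\gamma\in\Gamma_H}\Im(\gamma h\cdot i)=\max_{0\ne\mathbf m\in\Z^2}\frac{\det h}{|\mathbf mh|^2}.
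\]
The invariant measure on $U\bs GL(2,\R)$ satisfies
\begin{equation}\label{jac}
\int\Phi(\diag(y_1,y_2)h)\,dh=|y_1/y_2|\int\Phi(h)\,dh.
\end{equation}

We also write $\pi$ for the space of smooth vectors in the subrepresentation of $L^2(\Gamma\bs G)$ generated by our Maass form. For $\phi\in\pi$ let $W_\phi(g)=\int\phi(ug)e(-u_{12}-u_{23})\,du$, where $u$ runs over the upper triangular unipotent $3\times3$ matrices with entries in $[0,1]$.

\begin{lemma}[Fourier expansion and Kirillov model]\label{kirillov}
For $\phi\in\pi$ we have
\begin{equation}\label{fourier}
\phi(g)=\sum_{\gamma\in u(\Z)\bs\Gamma_H}\ \sum_{r\ge1}\sum_{n\ne0}\frac{A(r,|n|)}{r|n|}W_\phi(\diag(rn,r)\gamma g).
\end{equation}
The restriction of $W_\phi$ to $GL(2,\R)$ determines $\phi$. Every smooth function $W$ on $GL(2,\R)$ with $W(u(x)h)=e(x)W(h)$ and with compact support modulo $U$ is such a restriction. The quantity $\|W_\phi\|^2=\int_{U\bs GL(2,\R)}|W_\phi|^2$ is unchanged when $\phi$ is translated by an element of $G$.
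\end{lemma}
\begin{proof}
See \cite{Sha} and \cite[Chapter 6]{Go} for \eqref{fourier}. See \cite[\S3]{JS}, \cite{Ba} and \cite[Proposition 5]{Ja} for the rest.
\end{proof}

\begin{lemma}\label{RS}
For all $x>0$ we have $\sum_{r^2n\le x}|A(r,n)|^2\ll T^\epsilon x$.
\end{lemma}
\begin{proof}
We have $L(s,\pi\times\tilde\pi)=\zeta(3s)\sum|A(r,n)|^2(r^2n)^{-s}$. By \cite[Theorem 2]{Li} and the Phragm\'en--Lindel\"of principle, $(s-1)L(s,\pi\times\tilde\pi)\ll T^{O(\epsilon)}|s|^{O(1)}$ for $|\Re s-1|\le\epsilon$. For $x\ge1$, integrate $L(s,\pi\times\tilde\pi)\Gamma(s)x^s$ over $\Re s=1+\epsilon$ and move the line to $\Re s=1-\epsilon$.
\end{proof}

For a double coset $D=\Gamma\diag(1,m_1,m_1m_2)\Gamma$ with $m_1,m_2\ge1$, put $q=q(D)=m_1m_2$ and
\[
\cH_D\Phi(g)=\cH_{m_1,m_2}\Phi(g)=\frac1q\sum_{\gamma\in\Gamma\bs D}\Phi(\gamma g).
\]
These Hecke operators act on $\pi$ by scalars.

\begin{lemma}[Hecke relations]\label{hecke}
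We have $\#(\Gamma\bs D)\ll q^{2+\epsilon}$ and $\cH_{m_1,m_2}^*=\cH_{m_2,m_1}$. If $(m_1m_2,n_1n_2)=1$, then $\cH_{m_1,m_2}\cH_{n_1,n_2}=\cH_{m_1n_1,m_2n_2}$. For a prime $l$,
\begin{equation}\label{relation}
\cH_{1,l}\cH_{l,1}=\cH_{l,l}+1+l^{-1}+l^{-2},
\end{equation}
and $\cH_{l,l}^2$ is a linear combination of $\cH_{l^2,l^2},\cH_{l^3,1},\cH_{1,l^3},\cH_{l,l}$ and $\cH_{1,1}=1$ with coefficients $O(1)$.
\end{lemma}
\begin{proof}
See \cite[Chapter V]{Mac}, and \cite[Theorem A]{HRR} for the last two products.
\end{proof}

\begin{lemma}\label{gap}
If $\Psi\in L^2(\mathcal M)$ has mean zero and $m\ge1$ is an integer, then
\[
\Big\|\sum_{\gamma\in\Gamma_H\bs\Gamma_Ha(m)\Gamma_H}\Psi(\gamma\,\cdot)\Big\|\ll m^{3/4+\epsilon}\|\Psi\|.
\]
\end{lemma}
\begin{proof}
This is the spectral decomposition of $L^2(\mathcal M)$ combined with the classical bound $n^{1/4+\epsilon}$ for normalised Hecke eigenvalues. See \cite{GJ,COU}.
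\end{proof}

\section{The set up}
Let $V$ be a real smooth function supported in $[1,2]$, with $V,V'\ll1$, and put
\[
S(N)=\sum_{r,n\ge1}\frac{A(r,n)\lambda_f(n)}{r\sqrt n}V\Big(\frac{r^2n}{N}\Big).
\]
Lemma \ref{RS} and Cauchy's inequality give
\begin{equation}\label{trivial}
\sum_{r^2n\asymp N}\frac{|A(r,n)\lambda_f(n)|}{r\sqrt n}\ll N^{1/2}(NT)^\epsilon.
\end{equation}
We apply the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a dyadic partition of unity, and use \eqref{trivial} for the short sums. This gives
\begin{equation}\label{afe}
L(1/2,\pi\times f)\ll T^\epsilon\sup_V\ \sup_{T^{3-2\delta}\le N\le T^{3+2\delta}}|S(N)|+T^{3/2-\delta+\epsilon}.
\end{equation}
Fix such $V$ and $N$, and set $Z=(T^3/N)^{1/2}$. Thus $T^{-\delta}\le Z\le T^\delta$.

\subsection{The period}
Let $\beta$ be a smooth function on the three-dimensional space of lower triangular $2\times2$ matrices $\xi$, supported in $\|\xi\|\le c$. It may depend on $\pi$, but we require that $\beta$ and each of its derivatives be $O(1)$. Put $a_T=\diag(T^2,T)$. By Lemma \ref{kirillov} there is a unique $\phi\in\pi$ such that
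\begin{equation}\label{test}
W_\phi\big(u(x)a_T(1+\eta\xi)\big)=T^{5/4}e(x)\beta(\xi)\qquad(\|\xi\|\le c)
\end{equation}
and $W_\phi$ vanishes on the rest of $GL(2,\R)$. We call any such $\phi$ a \emph{test vector}. By \eqref{jac},
\begin{equation}\label{norm}
\|W_\phi\|^2\ll T^{5/2}\,T^{-1}\eta^3=1.
\end{equation}

Let $\phi_0$ be the test vector attached to a fixed $\beta\ge0$ which is not identically zero. For a locally integrable function $\Psi$ on $\mathcal M$ define
\[
I(\Psi)=\int_{\Gamma_H\bs H}\phi_0(h)\overline{\Psi(h)}\,V\Big(\frac{Z^2}{\det h}\Big)dh.
\]
Only $\hgt(h)\le T^3$ contributes to this integral. Indeed, a non-zero term of \eqref{fourier} has $n>0$, $r^2n\asymp N$ and $\Im(\gamma h\cdot i)\asymp T/n$, and a point with imaginary part $y$ has height at most $\max(y,1/y)$. Inserting \eqref{fourier} and unfolding, we get
\begin{equation}\label{unfold}
I(\Psi)=\sum_{r,n\ge1}\frac{A(r,n)}{rn}\int_{U\bs H}W_{\phi_0}(\diag(rn,r)h)\overline{\Psi^{(n)}(h)}\,V\Big(\frac{Z^2}{\det h}\Big)dh,
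\end{equation}
where $\Psi^{(n)}(h)=\int_0^1\Psi(u(x)h)e(-nx)\,dx$. In particular $I(1)=0$.

\begin{lemma}\label{toperiod}
There is $\Psi\in L^2(\mathcal M)$ with $\|\Psi\|\ll T^\epsilon$ and $S(N)\ll T|I(\Psi)|+T^{1+\delta+\epsilon}$.
\end{lemma}
\begin{proof}
Let $F$ be the usual lift of $f$ to $\mathcal M$. For $n\ge1$ we have $F^{(n)}(h)=\lambda_f(n)n^{-1/2}W_f(a(n)h)$, where $W_f$ is smooth and $W_f(zu(x)h)=e(x)W_f(h)$. The value $W_f(a(y))$ is $y^{k/2}e^{-2\pi y}$ for $f$ of weight $k$, and $2\sqrt yK_0(2\pi y)$ for the Eisenstein series. In both cases it is positive, and $\int_{\hgt\le Y}|F|^2\ll Y^\epsilon$. We take a short unipotent average, in the spirit of \cite{Ve}:
\begin{equation}\label{Psi}
\Psi(h)=T^{3/4}\int_1^2\int_0^\eta F\big(h\,a(t)u(x)a(1/T)\big)e(-Ttx)\,dx\,dt.
\end{equation}
To bound its norm, apply Cauchy's inequality in $t$ and replace $h$ by $ha(t)^{-1}$. Then extend the $t$-integral to $\R$ and use Plancherel's theorem. This gives
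\[
\int_{\hgt\le T^3}|\Psi|^2\le T^{1/2}\int_0^\eta\int_{\hgt\le2T^3}|F(hu(x)a(1/T))|^2\,dh\,dx\le\int_{\hgt\le T^5}|F|^2\ll T^\epsilon.
\]
Cutting off $\Psi$ at height $T^3$ does not change $I(\Psi)$, so it remains to evaluate $I(\Psi)$.

We have $\Psi^{(n)}(h)=\lambda_f(n)n^{-1/2}W_\Psi(a(n)h)$, where $W_\Psi$ is given by \eqref{Psi} with $W_f$ in place of $F$. In \eqref{unfold} substitute $\diag(rn,r)h=a_Tb$ with $b=1+\eta\xi$. By \eqref{jac},
\begin{equation}\label{IS}
I(\Psi)=T^{1/4}\int\beta(\xi)\overline{W_\Psi(a_Tb)}\,S(N\det b)\,db,\qquad db\asymp\eta^3d\xi.
\end{equation}
For $t,x$ as in \eqref{Psi}, matrix multiplication gives $b\,u(tx)=u(x')b'$, where $b'=1+O(c\eta)$ is lower triangular and
\[
x'=\frac{b_{11}tx}{b_{22}+b_{21}tx},\qquad Tx'=Ttx+O(c).
\]
Conjugation by $a(T)$ shrinks the lower left entry of $b'$. Hence
\[
a(T)\,b\,a(t)u(x)a(1/T)=u(Tx')\,(1+O(c\eta))\,a(t),
\]
and therefore
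\[
W_\Psi(a_Tb)=T^{1/4}\Big(\int_1^2W_f(a(t))\,dt+O(c)\Big).
\]
Also $S(N\det b)=S(N)+O(\eta N^{1/2}T^\epsilon)$ by \eqref{trivial}. Since $c$ is small, \eqref{IS} becomes $I(\Psi)=\kappa T^{-1}\big(S(N)+O(T^{1+\delta+\epsilon})\big)$ with $|\kappa|\asymp1$.
\end{proof}

The form $f$ plays no further role. The rest of the paper proves the following estimate.

\begin{theorem}\label{period}
For every $\Psi\in L^2(\mathcal M)$ we have $I(\Psi)\ll T^{1/2-\delta+\epsilon}\|\Psi\|$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Lemma \ref{toperiod} and Theorem \ref{period} give $S(N)\ll T^{3/2-\delta+\epsilon}$. Insert this in \eqref{afe}.
\end{proof}

\subsection{The amplifier}\label{amplifier}
We amplify with \eqref{relation}, as in \cite{HRR}. Let $L=T^{4\delta}$ and let $l\in[L,2L]$ be prime. If $\cH_{1,l}$ has eigenvalue $\lambda$ on $\pi$, then $\cH_{l,l}$ has eigenvalue $|\lambda|^2-1-l^{-1}-l^{-2}$. So one of the two operators has an eigenvalue of modulus at least $1/2$. Divide that operator by its eigenvalue and call the result $\cA_l$. Let $\cA$ be the average of the $\cA_l$. It acts as the identity on $\pi$.

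By Lemma \ref{hecke}, each $\cA_l\cA_{l'}^*$ is a combination of $O(1)$ operators $\cH_D$, with bounded coefficients and with $q(D)\le16L^4$. If $l\ne l'$, only one $D$ occurs, and it has $q(D)\ge L^2$.

\section{Analytic properties of the test vectors}
We need two facts about test vectors. The first is a reproducing formula.

\begin{theorem}\label{kernel}
There is a real matrix
\begin{equation}\label{tau}
\tau=\begin{pmatrix}0&0&\sigma_3\\1&0&\sigma_2\\0&1&0\end{pmatrix},\qquad\sigma_2\ll1,\quad|\sigma_3|\asymp1,
\end{equation}
and there are $O(1)$ test vectors $\phi_i$ and measurable functions $k_i$ on $G$, such that
\[
\phi_0(g)=\sum_{i\ge1}\int_G\phi_i(gv)\overline{k_i(v)}\,dv\qquad(g\in G).
\]
They satisfy $k_i\ll T^3$ and $\int_G|k_i|\ll1$, and $k_i$ is supported in a set of the form
\[
J=\{v\in G:\ v=1+O(c),\ \ v\tau v^{-1}=\tau+O(\eta)\}.
\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{pfkernel}.
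\end{proof}

For later use we record that
\begin{equation}\label{tau2}
\tau^2=\begin{pmatrix}0&\sigma_3&0\\0&\sigma_2&\sigma_3\\1&0&\sigma_2\end{pmatrix},\qquad\tr\tau^2=2\sigma_2,\quad\tr\tau^3=3\sigma_3.
\end{equation}

The second fact bounds the mass in the cusp, by the usual Rankin--Selberg unfolding. Let $\mathcal C(\rho)$ be the set of $g\in\Gamma\bs G$ such that $|\mathbf mg|^3\le\rho|\det g|$ for some non-zero $\mathbf m\in\Z^3$. By Minkowski's theorem, $\mathcal C(2)=\Gamma\bs G$.

\begin{lemma}\label{mass}
A test vector $\phi$ satisfies $\int_{\mathcal C(\rho)}|\phi|^2\ll T^\epsilon\rho$ for all $\rho>0$. In particular $\|\phi\|\ll T^\epsilon$.
\end{lemma}
\begin{proof}
Write $g=\left(\begin{smallmatrix}h&\mathbf x\\0&1\end{smallmatrix}\right)k$ with $h\in H$, $\mathbf x\in\R^2$ and $k\in SO(3)$. Haar measure is $d\mathbf x\,dh\,dk/\det h$. We may take $\mathbf m$ primitive and move it to $(0,0,1)$ by $\Gamma$. So $\mathcal C(\rho)$ is covered by the points with $\mathbf x\in\R^2/\Z^2$, $h\in\Gamma_H\bs H$ and $\det h\ge1/\rho$.

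In \eqref{fourier}, the frequency in $\mathbf x$ is $r$ times the bottom row of $\gamma$, and this determines $r$ and $\gamma$. Apply Parseval's identity in $\mathbf x$, unfold the sum over $\gamma$, and apply Parseval's identity on $u(\Z)\bs U$. Using \eqref{jac} in the second line, we obtain
\begin{align*}
\int_{\mathcal C(\rho)}|\phi|^2&\ll\sum_{r\ge1,\,n\ne0}\frac{|A(r,|n|)|^2}{r^2n^2}\int_{SO(3)}\int_{\substack{U\bs H\\ \det h\ge1/\rho}}|W_\phi(\diag(rn,r)hk)|^2\frac{dh\,dk}{\det h}\\
&=\int_{SO(3)}\int_{U\bs GL(2,\R)}\frac{|W_\phi(hk)|^2}{|\det h|}\sum_{\substack{r,n\ge1\\ r^2n\le\rho|\det h|}}|A(r,n)|^2\,dh\,dk.
\end{align*}
By Lemmas \ref{RS} and \ref{kirillov} this is $\ll T^\epsilon\rho\|W_\phi\|^2$. Now use \eqref{norm}.
\end{proof}

\section{Opening the square}\label{square}
Let $Y\ge T^{6\delta}$, and suppose that $\Psi\in L^2(\mathcal M)$ is supported on $\hgt\le Y$. Then $\Xi(h)=\Psi(h)V(Z^2/\det h)$ is supported on
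\[
\Omega=\{h\in H:\ \hgt(h)\le Y,\ \ Z^2/2\le\det h\le Z^2\}.
\]
Theorem \ref{kernel} and unfolding give
\begin{equation}\label{theta}
I(\Psi)=\sum_i\langle\phi_i,\Theta_i\rangle,\qquad\Theta_i(g)=\sum_{\gamma\in\Gamma_H\bs\Gamma}\int_H\Xi(h)k_i(h^{-1}\gamma g)\,dh,
\end{equation}
where the inner product is that of $L^2(\Gamma\bs G)$. Each $\Theta_i$ is bounded and compactly supported on $\Gamma\bs G$. We fix $i$ and drop it from the notation. Since $\cA\phi=\phi$, Cauchy's inequality and Lemma \ref{mass} give
\begin{equation}\label{CS}
|\langle\phi,\Theta\rangle|^2=|\langle\phi,\cA^*\Theta\rangle|^2\ll T^\epsilon\langle\cA\cA^*\Theta,\Theta\rangle.
\end{equation}

Put $\omega(g)=\int_Gk(gv)\overline{k(v)}\,dv$. Then $\omega\ll T^3$ and $|\omega(g^{-1})|=|\omega(g)|$. After enlarging the implied constants in $J$, we may assume that $\omega$ too is supported in $J$. For a double coset $D$ with $q=q(D)\le16L^4$, unfolding gives
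\begin{equation}\label{geom}
\langle\cH_D\Theta,\Theta\rangle=\frac1q\iint_{(\Gamma_H\bs H)^2}\Xi(h')\overline{\Xi(h)}\sum_{\gamma\in D}\omega(h'^{-1}\gamma h)\,dh'\,dh=S_0+S_1.
\end{equation}
Here $S_0$ is the contribution of $D\cap H$, and $S_1$ is that of $D^\circ=\{\gamma\in D:\gamma\notin H\}$.

\begin{lemma}\label{Hint}
For all $g\in G$ we have $\int_H|\omega(h^{-1}g)|\,dh\ll T$.
\end{lemma}
\begin{proof}
Suppose that $h_1^{-1}g$ and $h_2^{-1}g$ lie in $J$. Then $h=h_1^{-1}h_2$ is bounded, and $\tau^jh=h\tau^j+O(\eta)$ for $j=0,1,2$. The bottom row of $h$ is $(0,0,1)$. So right multiplication by $h$ moves the bottom rows of $1,\tau,\tau^2$ by $O(\eta)$. These rows are $(0,0,1)$, $(0,1,0)$ and $(1,0,\sigma_2)$, whence $h=1+O(\eta)$. Thus the integrand is supported on a set of measure $O(\eta^4)$, and $T^3\eta^4=T$.
\end{proof}

\section{The diagonal contribution $S_0$}
Unfolding the $h'$-integral and putting $v=h'^{-1}\gamma h$, we find
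\[
S_0=\frac1q\int_H\omega(v)\int_{\Gamma_H\bs H}\ \sum_{\gamma\in\Gamma_H\bs(D\cap H)}\Xi(\gamma hv^{-1})\overline{\Xi(h)}\,dh\,dv.
\]
The set $D\cap H$ is a union of double cosets $\Gamma_H\diag(sm,s)\Gamma_H$, with $s\in\Q_{>0}$ and $m$ a positive integer. At each prime, the valuations of $(sm,s,1)$ agree with those of $(1,m_1,m_1m_2)$ up to order and a common shift. Hence $m\mid q$, and there are $O(q^\epsilon)$ pairs $(s,m)$. The determinant is constant on each of these double cosets, so the factor $V$ comes out of the sum over it. If $\Psi$ has mean zero, Lemmas \ref{gap} and \ref{Hint} therefore give
\begin{equation}\label{S0}
S_0\ll T^{1+\epsilon}q^{-1/4}\|\Psi\|^2.
\end{equation}

\section{The contribution of $S_1$}
For $g\in G$ put $\cZ(g)=\{z\in[1/2,1]:gz\in\Omega J\}$. For $h,h'\in\Omega$ we use $\Xi(h')\overline{\Xi(h)}\ll|\Psi(h)|^2+|\Psi(h')|^2$. The two terms are exchanged on replacing $D$ by $D^{-1}$, which has the same $q$, so we may keep only the first. Unfold the $h'$-integral and apply Lemma \ref{Hint}. Then write the remaining variable as $hz$ with $\det h=Z^2$, and recall that $\Psi(hz)=\Psi(h)$. We get
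\begin{equation}\label{schur}
S_1\ll\frac Tq\|\Psi\|^2\sup_{h\in\Omega}\sum_{\gamma\in\Gamma_H\bs D^\circ}\meas\cZ(\gamma h).
\end{equation}

We bound the number of non-zero terms, and then the size of each. Let $E_{ij}$ be the matrix units. Both bounds use the rank one projection
\[
P(g)=g^{-1}E_{33}\,g,
\]
which depends only on the coset $Hg$. We also note that if $\hgt(h)\le Y$ and $\det h\asymp Z^2$, then non-zero integer rows $\mathbf m$ and columns $\mathbf n$ satisfy
\begin{equation}\label{minima}
|\mathbf mh|\gg ZY^{-1/2},\qquad|h^{-1}\mathbf n|\gg Z^{-1}Y^{-1/2}.
\end{equation}
The second bound holds because the lattice $h^{-1}\Z^2$ is a rotation of $(\det h)^{-1}\Z^2h$.

\begin{lemma}\label{count}
For any $g\in G$, there are $O(Y)$ cosets $\gamma\in\Gamma_H\bs\Gamma$ with $\cZ(\gamma g)\ne\emptyset$.
\end{lemma}
\begin{proof}
For such $\gamma$ we can write $\gamma g=hv$ with $h\in H$, $\hgt(h)\le Y$, $\det h\asymp Z^2$ and $v=1+O(c)$. Fix one solution $\gamma_0g=h_0v_0$, and consider the integer matrix
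\[
P=P(\gamma\gamma_0^{-1})=h_0P(vv_0^{-1})h_0^{-1}=h_0(E_{33}+O(c))h_0^{-1}.
\]
It determines $\Gamma_H\gamma$ up to two choices, since the centraliser of $E_{33}$ in $\Gamma$ is $GL(2,\Z)$. The integer $P_{33}=1+O(c)$ equals $1$. As $P$ has rank one, it is determined by $\mathbf m=(P_{31},P_{32})$ and $\mathbf n=(P_{13},P_{23})^t$. These satisfy $\mathbf mh_0\ll1$ and $h_0^{-1}\mathbf n\ll1$.

A plane lattice with covolume $\Delta$ and minimal length $\lambda$ has $O(1+\lambda^{-1}+\Delta^{-1})$ points in a bounded disc. By \eqref{minima} and $Y^{1/2}\ge\max(Z,1/Z)$, there are $O(Y^{1/2}/Z)$ choices for $\mathbf m$ and $O(Y^{1/2}Z)$ choices for $\mathbf n$.
\end{proof}

\begin{lemma}\label{volume}
For $h\in\Omega$ and $\gamma\in D^\circ$ we have $\meas\cZ(\gamma h)\ll(\eta\,q\,T^\delta Y^{1/2})^{1/2}$.
\end{lemma}
\begin{proof}
Let $\nu$ be the measure in question, assume $\nu>0$, and put $P=P(\gamma h)$. For $z\in\cZ(\gamma h)$ we have $\gamma hz\in Hv$ with $v\in J$. Then $z^{-1}Pz=P(v)$, so
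\[
\tr(z^{-1}Pz\,\tau^j)=\tr(E_{33}\,v\tau^jv^{-1})=(\tau^j)_{33}+O(\eta)\qquad(j=1,2).
\]
By \eqref{tau} and \eqref{tau2}, these two relations say that
\[
(\sigma_3P_{31}+\sigma_2P_{32})z^2+\alpha_1z+P_{23}\ll\eta,\qquad\sigma_3P_{32}z^2+\alpha_2z+P_{13}\ll\eta,
\]
with $\alpha_1,\alpha_2$ independent of $z$. The set $\cZ(\gamma h)$ contains three points at mutual distance at least $\nu/4$. By Lagrange interpolation, all coefficients of both polynomials are $O(\eta/\nu^2)$. Since $|\sigma_3|\asymp1$, it follows that
\begin{equation}\label{entries}
P_{31},\ P_{32},\ P_{13},\ P_{23}\ll\eta/\nu^2.
\end{equation}

These four entries are not all zero. Otherwise $P(v)$ would be a block diagonal projection of rank one close to $E_{33}$, hence equal to $E_{33}$. Then $v$ would be block diagonal and close to $1$, forcing $v\in H$ and $\gamma\in H$.

Finally, $P=h^{-1}P(\gamma)h$ and $qP(\gamma)$ is integral. So $(P_{31},P_{32})=\mathbf mh/q$ and $(P_{13},P_{23})^t=h^{-1}\mathbf n/q$, with integer vectors $\mathbf m,\mathbf n$ which are not both zero. By \eqref{minima}, one of the four entries has modulus $\gg q^{-1}T^{-\delta}Y^{-1/2}$. Compare this with \eqref{entries}.
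\end{proof}

The set $D$ consists of $O(q^{2+\epsilon})$ cosets of $\Gamma$. By Lemma \ref{count}, the sum in \eqref{schur} has $O(q^{2+\epsilon}Y)$ non-zero terms. Lemma \ref{volume} now gives
\begin{equation}\label{S1}
S_1\ll T^{3/4+\delta/2+\epsilon}q^{3/2}Y^{5/4}\|\Psi\|^2.
\end{equation}

\section{The contribution of the cusp}
Suppose that $\Psi$ is supported on $Y/2<\hgt\le Y$. Here no amplifier is needed. Take $D=\Gamma$ in \eqref{geom}, and apply the argument for \eqref{schur} to the whole sum, including the terms $\gamma\in H$. By Lemma \ref{count},
\[
\|\Theta\|^2\ll TY\|\Psi\|^2.
\]
The function $\Theta$ is supported on points $hv$ with $\hgt(h)\asymp Y$, $\det h\asymp Z^2$ and $v\in J$. The lattice $\Z^3hv$ has covolume $\asymp Z^2$ and contains a vector of length $\asymp ZY^{-1/2}$. So these points lie in $\mathcal C(\rho)$ for some $\rho\ll ZY^{-3/2}$. By \eqref{theta}, Cauchy's inequality and Lemma \ref{mass},
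\begin{equation}\label{cusp}
|I(\Psi)|^2\ll T^{1+\epsilon}ZY^{-1/2}\|\Psi\|^2\le T^{1-2\delta+\epsilon}\|\Psi\|^2,
\end{equation}
because $Z\le T^\delta$ and $Y\ge T^{6\delta}$.

\begin{proof}[\textbf{Proof of Theorem \ref{period}}]
Subtract from $\Psi$ its mean over the set $\hgt\le T^{6\delta}$. This constant is $O(\|\Psi\|)$, and $I(\Psi)$ is unchanged because $I(1)=0$. Only heights up to $T^3$ contribute. The range $T^{6\delta}<\hgt\le T^3$ splits into $O(\log T)$ dyadic pieces, to each of which \eqref{cusp} applies.

We are left with a function $\Psi$ of mean zero supported on $\hgt\le Y=T^{6\delta}$. Expand $\cA\cA^*$ in \eqref{CS} as in Section \ref{amplifier}. The pairs with $l=l'$ form a proportion $O(L^{-1+\epsilon})$ of all pairs, and the others have $q\ge L^2$. So \eqref{S0} and \eqref{S1} give
\begin{align*}
|I(\Psi)|^2&\ll T^\epsilon\big(TL^{-1}+TL^{-1/2}+T^{3/4+\delta/2}L^6Y^{5/4}\big)\|\Psi\|^2\\
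&\ll T^\epsilon\big(T^{1-2\delta}+T^{3/4+32\delta}\big)\|\Psi\|^2.
\end{align*}
The two exponents agree for $\delta=1/136$.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{pfkernel}
A real $3\times3$ matrix $X$ acts on $\pi$ by $X\phi(g)=\frac{d}{dt}\phi(ge^{tX})|_{t=0}$, and the identity matrix acts as zero. Let $\hat X$ be this operator divided by $2\pi iT$. Thus $[\hat X_1,\hat X_2]=(2\pi iT)^{-1}\widehat{[X_1,X_2]}$. The Casimir operators
\[
C_2=\sum_{i,j}\hat E_{ij}\hat E_{ji},\qquad C_3=\sum_{i,j,k}\hat E_{ij}\hat E_{jk}\hat E_{ki}
\]
act on $\pi$ by scalars. By the Harish-Chandra isomorphism, $C_m=\sum_j(\pm\mu_j/2\pi iT)^m+O(1/T)$, where the common sign depends on the convention for $\mu$. We have $\Re\mu_j\ll1$ and $\sum\mu_j^3=3\mu_1\mu_2\mu_3$. Hence $C_m=m\sigma_m+O(1/T)$ with real $\sigma_m\ll1$, and \eqref{generic} gives $|\sigma_3|\asymp1$. Define $\tau$ by \eqref{tau}. By \eqref{tau2},
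\begin{equation}\label{casimir}
C_m=\tr\tau^m+O(\eta^2)\qquad(m=2,3).
\end{equation}
In what follows, $\cO(\lambda)$ denotes $\lambda$ times a test vector.

\begin{lemma}\label{local}
For a test vector $\phi$ and $X\ll1$ we have $\hat X\phi=\tr(\tau X)\phi+\cO(\eta)$.
\end{lemma}
\begin{proof}
The linear functional $\ell(\phi)=W_\phi(a_T)$ on $\pi$ satisfies
\begin{equation}\label{whit}
\ell\hat E_{12}=\ell\hat E_{23}=\ell,\qquad\ell\hat E_{13}=0.
\end{equation}
We claim that $\ell\hat X=\ell Q_X$, where $Q_X$ is a non-commutative polynomial in $\hat E_{11},\hat E_{21},\hat E_{22}$ which depends linearly on $X$, has bounded degree and coefficients, and has constant term $\tr(\tau X)+O(1/T)$.

It is enough to take $X=E_{ij}$, for which $\tr(\tau X)=\tau_{ji}$. By \eqref{whit} and $\hat E_{33}=-\hat E_{11}-\hat E_{22}$, only $E_{32}$ and $E_{31}$ need an argument. Reorder each monomial of $C_2$ and $C_3$ so that the factors $\hat E_{ij}$ with $i<j$ come first and those with $i=j$ come last. This introduces monomials of lower degree with coefficients $O(1/T)$. Every monomial commutes with the diagonal matrices, and those containing $\hat E_{13}$ are killed by $\ell$. In the others, the product of the non-diagonal factors is $1$, $\hat E_{12}\hat E_{21}$, $\hat E_{23}\hat E_{32}$ or $\hat E_{12}\hat E_{23}\hat E_{31}$. Hence
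\[
C_2\,\ell=\ell(2\hat E_{32}+2\hat E_{21}+R_1),\qquad C_3\,\ell=\ell(3\hat E_{31}+\hat E_{32}R_2+\hat E_{21}R_3+R_4),
\]
where the $R_j$ are polynomials in $\hat E_{11},\hat E_{22}$ with bounded coefficients and constant terms $O(1/T)$. Solve the first equation for $\ell\hat E_{32}$, and then the second for $\ell\hat E_{31}$. The constant terms are $\sigma_2+O(1/T)$ and $\sigma_3+O(1/T)$, which proves the claim.

For $h\in GL(2,\R)$, apply the claim to the right translate $h\phi$. This gives
\[
W_{\hat X\phi}(a_Th)=\ell\big(Q_{hXh^{-1}}\,h\phi\big).
\]
For lower triangular $2\times2$ matrices $X_1,\dots,X_m$, the number $\ell(X_1\cdots X_m\,h\phi)$ is the derivative $\partial_{t_1}\cdots\partial_{t_m}$ at the origin of $W_\phi(a_Te^{t_1X_1}\cdots e^{t_mX_m}h)$. So on $GL(2,\R)$ the function $W_{\hat X\phi}$ vanishes outside the support of $W_\phi$. Now take $h=1+\eta\xi$ as in \eqref{test}. Each factor $\hat X_j$ acts on $\beta$ as $(2\pi iT\eta)^{-1}=\eta/2\pi i$ times the derivative along the vector field $X_j(1+\eta\xi)$. So the non-constant terms of $Q_{hXh^{-1}}$ contribute $\cO(\eta)$. The constant term multiplies $\beta$ by
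\[
\tr(\tau hXh^{-1})+O(1/T)=\tr(\tau X)+O(\eta),
\]
and all $\xi$-derivatives of this factor are $O(\eta)$. A vector is determined by its Whittaker function on $GL(2,\R)$, so the lemma follows.
\end{proof}

A second use of the Casimir operators improves the error in two directions.

\begin{lemma}\label{better}
For a test vector $\phi$ and $X\in\{\tau,\tau^2\}$ we have $\hat X\phi=\tr(\tau X)\phi+\cO(\eta^2)$.
\end{lemma}
\begin{proof}
Write $\hat E_{ij}=\tau_{ji}+\Delta_{ij}$. By Lemma \ref{local}, a product of $k$ of the operators $\Delta_{ij}$ sends $\phi$ to $\cO(\eta^k)$. Expanding $C_m$ for $m=2,3$ therefore gives
\[
C_m\phi=\tr(\tau^m)\phi+m\sum_{i,j}(\tau^{m-1})_{ij}\Delta_{ij}\phi+\cO(\eta^2).
\]
The sum over $i,j$ equals $(\hat X-\tr(\tau X))\phi$ with $X=\tau^{m-1}$. Now use \eqref{casimir}.
\end{proof}

We can now construct the kernels. Let $X_1,\dots,X_6$ be the matrices $E_{ij}$ with $j\ge2$, and let $X_7=\tau$ and $X_8=\tau^2$. Put $w_1=\dots=w_6=\eta$ and $w_7=w_8=c$. The last two lemmas say that for every test vector $\phi$ and every $j$,
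\[
\phi'=2\pi iTw_j\big(\hat X_j-\tr(\tau X_j)\big)\phi
\]
is again a test vector. Write $\chi_j(s)=e(-Ts\tr(\tau X_j))$. Integrating the derivative of $(s/w_j-1)\chi_j(s)\phi(ge^{sX_j})$ over $[0,w_j]$ gives the identity
\[
\phi(g)=\frac1{w_j}\int_0^{w_j}\chi_j(s)\Big(\phi(ge^{sX_j})+\Big(\frac s{w_j}-1\Big)\phi'(ge^{sX_j})\Big)ds.
\]
Apply it for $j=1,\dots,8$ in turn, starting from $\phi_0$. We obtain $2^8$ test vectors $\phi_i$ and functions $|\theta_i|\le1$ such that
\[
\phi_0(g)=\sum_i\frac1{c^2\eta^6}\int_{[0,\eta]^6\times[0,c]^2}\theta_i(s)\,\phi_i(g\,v(s))\,ds,\qquad v(s)=e^{s_1X_1}\cdots e^{s_8X_8}.
\]
The first six factors of $v(s)$ are $1+O(\eta)$, and the last two are $1+O(c)$ and commute with $\tau$. So $v(s)\in J$.

The first columns of $1,\tau,\tau^2$ are the standard basis vectors. Hence $1,X_1,\dots,X_8$ is a bounded basis of the $3\times3$ matrices, with determinant $\pm1$. For small $c$, the map $s\mapsto v(s)$ is therefore a chart for $G$ on $[-c,c]^8$ with Jacobian $\asymp1$, uniformly in $\tau$. Changing variables from $s$ to $v$ gives kernels with $k_i\ll\eta^{-6}=T^3$ and $\int_G|k_i|\le1$. This proves Theorem \ref{kernel}. \qed

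\end{document}
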